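# A convexity proof of the weak limit theorem for position-dependent quantum walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki determined the asymptotic velocity of a quantum walk on $\mathbb Z$ whose coin approaches a constant at a short-range rate. His proof rests on the Kato–Rosenblum theorem and assumes that there is no singular continuous spectrum. We give a short, self-contained proof that uses neither. Its main tools are Taylor's formula and the convergence of bounded increasing sequences of operators. A single monotone quantity yields both the wave operator and the limit formula, for all initial states at once.

## 1. Introduction

Let $\mathcal H=\ell^2(\mathbb Z;\mathbb C^2)$, let $x$ be the position operator, and put
$$(S\psi)(x)=\begin{pmatrix}\psi^{(0)}(x+1)\\ \psi^{(1)}(x-1)\end{pmatrix},\qquad (C\psi)(x)=C(x)\psi(x),\qquad C(x)\in U(2).$$
We assume that for some $C_0\in U(2)$ and $c_1,\epsilon>0$,
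$$\|C(x)-C_0\|\le c_1|x|^{-1-\epsilon}\qquad(x\ne0).\tag{1}$$
Set $U=SC$, $U_0=SC_0$ and $x(t)=U^{-t}xU^t$. Let $v_0$ be the group velocity operator of $U_0$, recalled in Section 2. We write $\Pi_{\rm p},\Pi_{\rm sc},\Pi_{\rm ac}$ for the projections onto the pure point, singular continuous and absolutely continuous subspaces.

**Theorem 1.** *Assume* (1). *Then $W=\operatorname{s-lim}_{t\to\infty}U^{-t}U_0^t\,\Pi_{\rm ac}(U_0)$ exists. With $v_+=Wv_0W^*$, for every $\xi\in\mathbb R$,*
$$\operatorname*{s-lim}_{t\to\infty}e^{i\xi x(t)/t}=e^{i\xi v_+}=\Pi_{\rm p}(U)+\Pi_{\rm sc}(U)+e^{i\xi v_+}\Pi_{\rm ac}(U).\tag{2}$$
*In particular, if $X_t$ is the position of the walker started in the unit vector $\Psi_0$, then the law of $X_t/t$ converges weakly to*
$$\|(1-\Pi_{\rm ac}(U))\Psi_0\|^2\,\delta_0+\|E_{v_+}(\cdot)\Pi_{\rm ac}(U)\Psi_0\|^2,$$
*where $E_{v_+}$ is the spectral measure of $v_+$.*

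This contains Suzuki's main theorem and its corollary [S, Theorem 2.3, Corollary 2.4]. He assumes in addition that $\Pi_{\rm sc}(U)=0$, and he imposes a regularity condition on the eigenvectors of the symbol of $U_0$.

### Previous work

For constant coins the weak limit theorem is due to Konno [K]. Grimmett, Janson and Scudo [GJS] gave a Fourier proof.

Suzuki [S] shows that $U-U_0$ is trace class and proves a discrete Kato–Rosenblum theorem. He applies it in both directions to show that $W$ exists and is complete. This handles the absolutely continuous states. Bound states need a second argument, and singular continuous states are excluded by hypothesis.

That hypothesis was verified with Mourre theory by Asch, Bourget and Joye [ABJ], and by Richard, Suzuki and Tiedra de Aldecoa [RST1]. The latter authors reproved the limit theorem using Mourre theory and Kato smoothness, allowing different coins at $\pm\infty$ [RST2]. For long-range coins, see [W, MSW]. All earlier proofs of Theorem 1 that I know pass through asymptotic completeness and the spectral decomposition of $U$.

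### What is new

The statement of Theorem 1 follows from the works above. The new contribution is the proof, which shows that the limit $e^{i\xi v_+}$ can be obtained with no spectral information about $U$. It needs no trace-class theory, spectral densities, resolvent or stationary phase estimates, or completeness theorem, and it does not treat bound states separately.

The idea is classical. If $x(t)=x_0+wt$ and $f$ is convex, then $t f(x(t)/t)$ is convex in $t$. Its derivative
$$\Phi=f(y)+f'(y)(w-y),\qquad y=x(t)/t,$$
therefore increases, and $f(y)$ is asymptotically the time average of $\Phi$. If $f$ vanishes near $0$, then $\Phi$ sees only a region $|x|\ge\delta t$, where the perturbation (1) is summable in time.

This observable comes from $N$-body Schrödinger theory, in the work of Graf [G] and Dereziński [D] following Sigal and Soffer [SS]; see [DG, Chapter 4]. Wave operators with spatial cutoffs go back to Deift and Simon [DS]. We apply the observable to one band of $U_0$ at a time, and to the *sum* $U^t\psi+U_0^t\varphi$ of a perturbed and a free orbit. Monotone convergence then compares the two dynamics in both directions at once.

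Sections 2–4 prove Theorem 1. Section 5, which is not needed for it, recovers completeness and the absence of singular continuous spectrum as consequences.

## 2. The free walk

We may assume $\epsilon\le1$. Multiplying $C$ and $C_0$ by a common phase, we may also assume that $C_0=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}$.

Let $\hat\psi(k)=\sum_xe^{-ikx}\psi(x)$. A *multiplier* is an operator $A$ that multiplies $\hat\psi$ by a smooth $2\pi$-periodic scalar or $2\times2$ matrix function $A(k)$. We write $A'$ for the multiplier $dA/dk$.

The matrix $U_0(k)=\operatorname{diag}(e^{ik},e^{-ik})C_0$ has determinant $1$ and trace $2c(k)$, where $c(k)=\operatorname{Re}(ae^{ik})$. If $|a|<1$, it has the distinct eigenvalues $c\pm i\sqrt{1-c^2}$. If $|a|=1$, it is diagonal. In either case
$$U_0(k)=\lambda_1(k)P_1(k)+\lambda_2(k)P_2(k),$$
where the eigenvalues $\lambda_j$ and the complementary orthogonal projections $P_j$ are periodic and real-analytic. The velocity operator of [GJS, S] is the self-adjoint multiplier
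$$v_0=w_1P_1+w_2P_2,\qquad w_j=i\lambda_j'/\lambda_j\in\mathbb R .$$

If $a=0$, the $\lambda_j$ are constant, so $v_0=0$ and $\Pi_{\rm ac}(U_0)=0$. Otherwise each $\lambda_j'$ has finitely many zeros per period, so $\ker v_0=0$ and $\Pi_{\rm ac}(U_0)=1$. In both cases
$$\operatorname{Ran}\Pi_{\rm ac}(U_0)=(\ker v_0)^\perp.\tag{3}$$

For a function $g=g(y)$ on $\mathbb R$ and $t\ge1$, we write $g_t$ for the operator $g(x/t)$. Thus $g'_t=g'(x/t)$ and $(yg')_t=(x/t)g'(x/t)$.

We need the limit theorem of [GJS] in the form
$$U_0^{-t}f_tU_0^t\to f(v_0)\quad\text{strongly, for } f\in C_c^\infty(\mathbb R).\tag{4}$$
To prove it, note that $U_0^{-t}e^{i\xi x/t}U_0^te^{-i\xi x/t}$ is the multiplier
$$U_0(k)^{-t}U_0(k-\xi/t)^t=\sum_j\Big(\frac{\lambda_j(k-\xi/t)}{\lambda_j(k)}\Big)^tP_j(k)+O(1/t),$$
which tends to $e^{i\xi v_0(k)}$ uniformly in $k$. Since $e^{i\xi x/t}\to1$ strongly, the limit in (4) holds for $f(y)=e^{i\xi y}$. Fourier inversion and dominated convergence give (4).

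## 3. The monotone quantity

Let $\mathcal G$ be the set of smooth real functions that vanish near $0$ and have compactly supported derivative. If $g\in\mathcal G$, then $g$ is bounded and $g',yg'\in\mathcal G$. For sequences of operators, $\approx$ means equality up to an error of norm $O(t^{-1-\epsilon})$.

**Lemma 2.** *Let $g\in\mathcal G$ and let $A$ be a multiplier. Then*

(a) $g_tA\approx Ag_t+t^{-1}iA'g_t'$, *and in particular* $[g_t,A]=O(1/t)$;

(b) $g_tA(U-U_0)\approx0$;

(c) $\lambda_j^{-1}g_{t+1}\lambda_j-g_t\approx t^{-1}\big(w_jg_t'-(yg')_t\big)$.

*Proof.* (a) Let $(\tau\psi)(x)=\psi(x-1)$. Then $A=\sum_nA_n\tau^n$ with constant matrices $A_n$ satisfying $\sum_n n^2\|A_n\|<\infty$, and $iA'=\sum_n nA_n\tau^n$. Taylor's formula gives
$$g_t\tau^n=\tau^ng\Big(\frac{x+n}t\Big)=\tau^n\Big(g_t+\frac nt\,g_t'\Big)+O(n^2/t^2).$$
Multiply by $A_n$ and sum over $n$.

(b) We have $U-U_0=S(C-C_0)$. Use (a) to move $g_t$ past $AS$. For some $\delta>0$, both $g_t$ and $g_t'$ vanish on $|x|<\delta t$. Hence $g_t(C-C_0)\approx0$ and $g'_t(C-C_0)\approx0$ by (1).

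(c) The derivative $\partial_t^2\,g(x/t)=t^{-2}(2yg'+y^2g'')(x/t)$ is $O(t^{-2})$ uniformly in $x$. Taylor's formula in $t$ therefore gives $g_{t+1}\approx g_t-t^{-1}(yg')_t$. Conjugate by $\lambda_j$ and apply (a) to $g$ and to $yg'$. ∎

**Proposition 3.** *For every real $f\in C_c^\infty(\mathbb R\setminus\{0\})$, both $U^{-t}f_tU_0^t$ and $U_0^{-t}f_tU^t$ converge strongly as $t\to\infty$.*

*Proof.* Define $\Gamma_t:\mathcal H\oplus\mathcal H\to\mathcal H$ by
$$\Gamma_t(\psi,\varphi)=U^t\psi+U_0^t\varphi .$$
The two operators in question are the off-diagonal blocks of $\Gamma_t^*f_t\Gamma_t$. By Lemma 2(a), $f_t=\sum_jP_jf_tP_j+O(1/t)$. So it suffices to fix $j$, put $G_t=P_j\Gamma_t$, and show that
$$F_t=G_t^*f_tG_t$$
converges strongly. Write $\lambda=\lambda_j$ and $w=w_j$.

The operator $R_t=G_{t+1}-\lambda G_t$ sends $(\psi,\varphi)$ to $P_j(U-U_0)U^t\psi$. Let $Z_t$ be a finite sum of terms $g_tA$ as in Lemma 2. Part (b) gives $Z_{t+1}R_t\approx0$ and $Z_{t+1}^*R_t\approx0$, so
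$$G_{t+1}^*Z_{t+1}G_{t+1}-G_t^*Z_tG_t\approx G_t^*\big(\lambda^{-1}Z_{t+1}\lambda-Z_t\big)G_t.\tag{5}$$

*Step 1: monotonicity.* For the moment, let $f$ be any smooth real function that vanishes near $0$ and has $f''$ compactly supported. Then $f'$ and $f-yf'$ belong to $\mathcal G$. Define the uniformly bounded operators
$$\Phi_t=(f-yf')_t+f_t'\,w,\qquad M_t=G_t^*\Phi_tG_t .$$
Since $w$ commutes with $\lambda$, Lemma 2(c) gives
$$\lambda^{-1}\Phi_{t+1}\lambda-\Phi_t\approx\frac1t\Big[-w(yf'')_t+(y^2f'')_t+wf_t''w-(yf'')_t\,w\Big].$$
If $f$ is convex, the bracket equals $B_t^*B_t$, where $B_t=(\sqrt{f''})_t\,w-(y\sqrt{f''})_t$. By (5),
$$M_{t+1}-M_t=N_t+E_t,\qquad N_t\ge0,\qquad\sum_t\|E_t\|<\infty .$$
The partial sums of $\sum_t N_t$ increase, and they are bounded because $M_t$ is bounded. Hence they converge strongly, and so does $M_t$.

Now return to $f\in C_c^\infty(\mathbb R\setminus\{0\})$. Choose a function in $C_c^\infty(\mathbb R\setminus\{0\})$ that dominates $|f''|$, and integrate it twice from $0$ to obtain $h$. Then $f=(f+h)-h$ is a difference of two convex functions of the kind just treated. As $M_t$ is linear in $f$, it converges strongly for this $f$ too.

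*Step 2: averaging.* By Lemma 2(c) and (a), $\lambda^{-1}f_{t+1}\lambda-f_t\approx t^{-1}(\Phi_t-f_t)$. So (5) gives $F_{t+1}-F_t\approx t^{-1}(M_t-F_t)$, that is,
$$tF_{t+1}-(t-1)F_t=M_t+O(t^{-\epsilon}).$$
Summing over $t=1,\dots,T$ yields $F_{T+1}=\frac1T\sum_{t=1}^TM_t+o(1)$, which converges strongly by Step 1. ∎

## 4. Proof of Theorem 1

Let $f\in C_c^\infty(\mathbb R\setminus\{0\})$ be real. By (4),
$$U^{-t}f_tU_0^t-U^{-t}U_0^tf(v_0)\to0\quad\text{strongly}.$$
So, by Proposition 3, the unitaries $U^{-t}U_0^t$ converge strongly on the range of $f(v_0)$. These ranges span a dense subspace of $(\ker v_0)^\perp$. By (3), $W$ exists. Moreover,
$$U^{-t}f_tU_0^t\to Wf(v_0),\qquad U_0^{-t}f_tU^t\to f(v_0)W^*\qquad\text{strongly}.$$
Indeed, the second limit exists by Proposition 3, and it is identified by taking adjoints in the first.

Choose a real $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ with $\chi f=f$. Multiplying the two limits gives
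$$f\big(x(t)/t\big)\psi=(U^{-t}\chi_tU_0^t)(U_0^{-t}f_tU^t)\psi\ \longrightarrow\ Wf(v_0)W^*\psi.\tag{6}$$
By linearity this also holds for complex $f$.

Let $\psi$ be finitely supported and let $L=2+\|v_0\|$. For large $t$, the vector $U^t\psi$ is supported in $|x|\le Lt$. For such $t$ and any continuous $f$, both $f(x(t)/t)\psi$ and $Wf(v_0)W^*\psi$ have norm at most $\|\psi\|\sup_{[-L,L]}|f|$. By uniform approximation on $[-L,L]$, the limit (6) holds for this $\psi$ and every continuous $f$ with $f(0)=0$.

Take $f(y)=e^{i\xi y}-1$. Since finitely supported vectors are dense and $e^{i\xi x(t)/t}$ is unitary,
$$\operatorname*{s-lim}_{t\to\infty}e^{i\xi x(t)/t}=1+W(e^{i\xi v_0}-1)W^*.$$
We have $W^*W=\Pi_{\rm ac}(U_0)$, so (3) gives $Wv_0^nW^*=v_+^n$ for $n\ge1$. The limit is therefore $e^{i\xi v_+}$.

Finally, $UW=WU_0$, so $U$ restricted to $\operatorname{Ran}W$ is unitarily equivalent to the absolutely continuous part of $U_0$. Thus $\operatorname{Ran}W\subset\operatorname{Ran}\Pi_{\rm ac}(U)$, and $v_+$ vanishes on $\ker\Pi_{\rm ac}(U)$. This gives the second equality in (2). The limit law follows from $\mathbb E\,e^{i\xi X_t/t}=\langle\Psi_0,e^{i\xi x(t)/t}\Psi_0\rangle$ and Lévy's continuity theorem. ∎

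## 5. Supplement: completeness as a consequence

The two spectral facts on which the earlier proofs depend now follow from a virial argument in the style of Enss [E].

**Corollary 4.** *Under* (1), $\operatorname{Ran}W=\ker\Pi_{\rm p}(U)$. *Hence $W$ is complete and $\Pi_{\rm sc}(U)=0$.*

*Proof.* Let $\sigma=\operatorname{diag}(1,-1)$, so that $U_0xU_0^{-1}=x+\sigma$. Put
$$s(k)=\operatorname{Im}(ae^{ik}),\qquad Y=s\,\frac{U_0-U_0^*}{2i},\qquad \rho(z)=\big|\,|a|^2-(\operatorname{Re}z)^2\big| .$$
The multiplier $Y$ is self-adjoint, has finite range, and commutes with $U_0$. Its diagonal entries are $s^2$ and $-s^2$, so $\frac12(\sigma Y+Y\sigma)=s^2=\rho(U_0)$.

Define $D=\frac12(xY+Yx)$ on finitely supported vectors. Then $U_0DU_0^{-1}-D=\rho(U_0)$, or equivalently $D-U_0^{-1}DU_0=\rho(U_0)$.

By (1), $U^{-1}DU-U_0^{-1}DU_0$ is a band matrix with entries $O(|x|^{-\epsilon})$, so it is compact. The operator $\rho(U)-\rho(U_0)$ is also compact, because $U-U_0$ is compact and $\rho$ is a uniform limit of Laurent polynomials on the unit circle. Hence $D-U^{-1}DU=\rho(U)+K$ with $K$ compact. Telescoping gives
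$$\frac{D-U^{-T}DU^T}{T}=\rho(U)+K_T,\qquad K_T=\frac1T\sum_{t=0}^{T-1}U^{-t}KU^t.$$

For finitely supported $\psi$, the limit (6) with $f(y)=y$ gives $\|xU^T\psi\|/T\to\|v_+\psi\|$. Therefore
$$\limsup_{T\to\infty}\big|\langle\psi,(\rho(U)+K_T)\psi\rangle\big|\le\|Y\|\,\|\psi\|\,\|v_+\psi\|.\tag{7}$$
Since $\|K_T\|\le\|K\|$, this inequality extends to all $\psi\in\mathcal H$.

Now let $\psi\in\ker\Pi_{\rm p}(U)$ be orthogonal to $\operatorname{Ran}W$, so that $v_+\psi=0$. Wiener's lemma states that $\frac1T\sum_{t=0}^{T-1}|\hat\mu(t)|^2\to0$ for every complex measure $\mu$ on the circle without atoms. Applied to the spectral measures $\langle\eta,E_U(\cdot)\psi\rangle$, it gives $\langle\psi,K_T\psi\rangle\to0$, first for rank-one $K$ and then, by approximation, for compact $K$.

So (7) gives $\langle\psi,\rho(U)\psi\rangle=0$. The function $\rho\ge0$ has at most four zeros on the circle, and the spectral measure of $\psi$ has no atoms. Thus $\psi=0$. Since $\operatorname{Ran}W$ is a closed subspace of $\operatorname{Ran}\Pi_{\rm ac}(U)\subset\ker\Pi_{\rm p}(U)$, all three spaces coincide. ∎
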